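\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\Sn}{\mathfrak{S}_n}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wh}{\widehat}
\newcommand{\ind}[1]{\mathbb{I}\{#1\}}

\title{A Short Proof of the Minimax Rate of Full Ranking\\ from Pairwise Comparisons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the problem of ranking $n$ players under the Bradley-Terry-Luce model when only a random set of pairs is compared. Chen, Gao and Zhang found the minimax rate in Kendall's tau distance, including the sharp exponent, and proved that a divide-and-conquer algorithm attains it. We give a short, self-contained proof of their theorem, for the same algorithm and under the same assumptions. The lower bound follows from Jensen's inequality. The league partition is analyzed by revealing the players in order of skill. The local maximum likelihood estimators are analyzed on a fixed graph by a fixed point argument, so that no leave-one-out analysis is needed.
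\end{abstract}

\section{Introduction}

Suppose that each pair among $n$ players meets with probability $p$ and then plays $L$ games, whose outcomes follow the Bradley-Terry-Luce (BTL) model. The task is to order all players by skill. Chen, Gao and Zhang \cite{CGZ} determined how well this can be done when consecutive skills differ by about $\beta$. For $\beta\gtrsim 1/n$, the minimax risk in Kendall's tau distance is, apart from an additive $n^{-5}$, of order
\[
\begin{cases}\exp(-\Theta(Lp\beta)), & Lp\beta>1,\\ n\wedge (Lp\beta)^{-1/2}, & Lp\beta\le 1.\end{cases}
\]
Their theorem also identifies the constant in the exponent. The rate is attained by an algorithm that splits the players into leagues and computes a maximum likelihood estimator (MLE) on each group of neighboring leagues.

The proof in \cite{CGZ}, the only one we know of, has three long parts. We replace each of them.
\begin{enumerate}
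\item The original lower bound uses a tilted measure that depends on the graph, uniform concentration over the tilt, and a quantitative central limit theorem. We give two players their average skill and apply Jensen's inequality. Only one variance has to be computed.
\item The original analysis of the leagues proves five statements by a joint induction, with the help of an auxiliary partition. We observe that the league of a player depends only on games among that player and stronger ones. The counts used by the algorithm are then exactly binomial, and a single monotonicity statement is left to prove by induction.
\item For the local MLE, \cite{CGZ} adapts the leave-one-out analysis of \cite{partial}, which builds on \cite{CFMW}. We solve the likelihood equation directly by Brouwer's theorem.
\end{enumerate}
The outside results we use are the inequalities of Hoeffding and Chernoff, the matrix Bernstein inequality, and Brouwer's theorem.

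Several ideas are kept from \cite{CGZ}: the reduction of both bounds to pairs of players, the fact that the partition and the likelihood use different edges, and the comparison of the Hessian with a banded Laplacian. Linearizing the MLE on a fixed graph through the inverse Laplacian is due to Chen \cite{Chen}, and was developed by Yang, Chen, Orecchia and Ma \cite{YCOM}. Closest to our treatment is the work of Han, Luo and Xu \cite{HLX}, who also perturb around the linearized solution. On an expander of degree $d$, the remainder bounds in \cite{YCOM,HLX} are of order $(\log n)^2/(Ld)$. This falls below the noise level $(Ld)^{-1/2}$ only if $Ld\gg(\log n)^4$, whereas the theorem assumes only enough to give $Ld\gg(\log n)^2$. We save the missing logarithm by treating the remainder as a quadratic form in the noise. Other borrowed devices are credited where they appear.

Section \ref{sec:frame} sets up the problem and Section \ref{sec:main} states the theorem. Section \ref{sec:alg} describes the algorithm and deduces the upper bound from four lemmas. Section \ref{sec:disc} comments on the assumptions. The lower bound and the lemmas are proved in Section \ref{sec:pf}.

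We end with some notation. We write $[n]=\{1,\dots,n\}$, $a\wedge b=\min(a,b)$ and $a\vee b=\max(a,b)$, and $\Sn$ is the set of permutations of $[n]$. The coordinate vectors are $e_i$, the all-ones vector is $\one$, and $\|\cdot\|$ is the Euclidean or operator norm. A graph Laplacian $H$ has pseudoinverse $H^\dagger$ and second smallest eigenvalue $\lambda_2(H)$. Constants in $\lesssim$ and $\asymp$ depend only on the parameters $C_0$ and $\delta$ below, and on any subscript shown. All statements are for sufficiently large $n$.

\section{The Framework of Full Ranking}\label{sec:frame}

\paragraph{The BTL Model.} Let $\theta_1>\dots>\theta_n$ be the sorted skills and $r\in\Sn$ the rank vector, so that player $i$ has skill $\theta_{r_i}$. Put $\psi(t)=1/(1+e^{-t})$. For $i<j$ and $\ell\in[L]$, draw independently
\[
A_{ij}\sim\mathrm{Bernoulli}(p),\qquad y_{ij\ell}\sim\mathrm{Bernoulli}\big(\psi(\theta_{r_i}-\theta_{r_j})\big),
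\]
and set $A_{ji}=A_{ij}$ and $y_{ji\ell}=1-y_{ij\ell}$. We observe $A$ and the outcomes with $A_{ij}=1$. It will be convenient that outcomes are defined for unobserved pairs as well.

Since $|\psi''|\le\psi'\le 1/4$, we have $\psi'(x+t)\le e^{|t|}\psi'(x)$. For $y\sim\mathrm{Bernoulli}(\psi(x))$, the function $\Lambda_x(t)=\log\E e^{t(y-\psi(x))}$ has $\Lambda_x(0)=\Lambda_x'(0)=0$ and $\Lambda_x''(t)=\psi'(x+t)$. Therefore
\begin{equation}\label{eq:mgf}
\Lambda_x(t)\le \tfrac12 t^2e^{|t|}\psi'(x)\qquad\text{and}\qquad\Lambda_x(t)\le \tfrac18t^2 .
\end{equation}

\paragraph{The Loss Function.} Kendall's tau distance is
\[
\K(\wh r,r)=\frac1n\sum_{i<j}\ind{(\wh r_i-\wh r_j)(r_i-r_j)<0}\le n.
\]

\paragraph{Regularity of the Skills.} For $\beta>0$ and a constant $C_0\ge1$, the class $\Theta_n(\beta,C_0)$ consists of all $\theta$ with $\beta\le\theta_i-\theta_{i+1}\le C_0\beta$ for every $i<n$. An interval of length $t$ then contains at most $t/\beta+1$ skills. If it lies in $[\theta_n,\theta_1]$, it contains at least $t/(C_0\beta)-1$. Define
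\[
m=n\wedge\beta^{-1},\qquad d=pm,\qquad I_i=\sum_{j\ne i}\psi'(\theta_i-\theta_j).
\]
We always assume $d/\log n\to\infty$, which forces $m\to\infty$ and $\beta\to0$. The number of skills within distance $1$ of any given skill is $\asymp m$. Since $e^{-|x|}/4\le\psi'(x)\le e^{-|x|}$, summing a geometric series gives the first two of the bounds
\begin{equation}\label{eq:I}
I_i\asymp m,\qquad \sum_{j:|\theta_i-\theta_j|>t}\psi'(\theta_i-\theta_j)\lesssim e^{-t}m,\qquad I_j\ge e^{-|\theta_i-\theta_j|}I_i .
\end{equation}
The third follows by comparing the two sums term by term.

\section{The Minimax Rate of Full Ranking}\label{sec:main}

Define the signal-to-noise ratio and the exponents
\[
s=Ld\beta^2,\qquad \Gamma_i=\tfrac14LpI_i(\theta_i-\theta_{i+1})^2 .
\]
In the notation of \cite{CGZ}, $s=Lp\beta^2/(\beta\vee n^{-1})$ and $I_i=n/V_i(\theta)$. The following is their Theorem 3.2.

\begin{thm}[Chen, Gao and Zhang]\label{thm:main}
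Let $\theta\in\Theta_n(\beta,C_0)$ and $d/\log n\to\infty$, and fix $\delta\in(0,1)$. Then
\[
\inf_{\wh r}\sup_{r\in\Sn}\E_{r}\K(\wh r,r)\gtrsim
\begin{cases}\frac1{n-1}\sum_{i=1}^{n-1}e^{-(1+\delta)\Gamma_i}, & s>1,\\ n\wedge s^{-1/2}, & s\le1.\end{cases}
\]
Suppose also that $L/\log n\to\infty$, and let $\wh r$ be the output of the algorithm in Section \ref{sec:details}, run with any constant $M\ge M_0(C_0,\delta)$. Then
\[
\sup_{r\in\Sn}\E_{r}\K(\wh r,r)\lesssim
\begin{cases}\frac1{n-1}\sum_{i=1}^{n-1}e^{-(1-\delta)\Gamma_i}+n^{-5}, & s>1,\\ n\wedge s^{-1/2}, & s\le1.\end{cases}
\]
\end{thm}

The exponent has a simple meaning. The Fisher information for the $i$th skill is $LpI_i$, so the difference of two nearby skills can be estimated with variance about $2/(LpI_i)$. The Gaussian tail with this variance at $\theta_i-\theta_{i+1}$ has exponent $\Gamma_i$.

\section{The Divide-and-Conquer Algorithm}\label{sec:alg}

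\subsection{Details of the Algorithm}\label{sec:details}

We recall Algorithm 2 of \cite{CGZ}. Let $L_1=\lceil\sqrt{L\log n}\rceil$ and $L_2=L-L_1$, so that $L_1/\log n\to\infty$ and $L_2/L\to1$. Let $\bar y^{(1)}_{ij}$ and $\bar y^{(2)}_{ij}$ be the averages of the first $L_1$ and the last $L_2$ outcomes of a pair. Fix a constant $M\ge10$ and put $h=pM/\beta$. We say that $j$ \emph{dominates} $i$ if $\bar y_{ij}^{(1)}\le\psi(-2M)$, and that $i$ and $j$ are \emph{close} if $\psi(-M)\le\bar y^{(1)}_{ij}\le\psi(M)$. Both relations are defined for all pairs, but the algorithm consults them only when $A_{ij}=1$.

\paragraph{Step 1: Leagues.} Starting from $U_1=[n]$, let
\[
D_i^{(k)}=\{j\in U_k: j\text{ dominates }i\},\qquad U_{k+1}=\Big\{i\in U_k:\sum_{j\in D_i^{(k)}}A_{ij}>h\Big\}.
\]
Let $k_0$ be the first $k$ with $|U_{k+1}|\le|U_k\setminus U_{k+1}|/2$, and put $K=(k_0-1)\vee1$. The leagues are $S_k=U_k\setminus U_{k+1}$ for $k<K$, and $S_K=U_K$. For other indices, $S_k=\varnothing$.

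\paragraph{Step 2: Local MLEs.} For $1\le k\le(K-1)\vee1$, let $G_k$ be the graph on $W_k=S_{k-1}\cup S_k\cup S_{k+1}\cup S_{k+2}$ whose edges are the close pairs with $A_{ij}=1$. Let $\wh\theta^{(k)}$ minimize, for $G=G_k$,
\begin{equation}\label{eq:lik}
\eta\mapsto\sum_{\{i,j\}\in G}\Big[\log(1+e^{\eta_i-\eta_j})-\bar y^{(2)}_{ij}(\eta_i-\eta_j)\Big].
\end{equation}
Pairs in $S_k\times(S_k\cup S_{k+1})$ are ordered by $\wh\theta^{(k)}$, and pairs inside $S_K$ by the last of these fits.

\paragraph{Step 3: Distant Leagues.} If $i\in S_k$ and $j\in S_l$ with $l\ge k+2$, then $i$ is ordered above $j$.

\paragraph{Step 4: The Full Ranking.} Put $R_{ij}=1$ if $i$ was ordered above $j$, and $R_{ij}=0$ otherwise. Obtain $\wh r$ by sorting the scores $\sum_{j\ne i}R_{ij}$ in decreasing order.\footnote{The pseudocode in \cite{CGZ} takes $K=k_0-1$ and the proof there takes $K=k_0$. Our argument covers both. The pseudocode also leaves the pairs inside $S_K$ and the case of a single league implicit. Ties may be broken in any way, and the output may be arbitrary when $k_0$ or a minimizer does not exist.}

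\subsection{Properties of Each Step}

From now on, except in Section \ref{sec:pf-lower}, we make all the assumptions of Theorem \ref{thm:main} and label the players so that $r_i=i$. The first lemma is Lemma 4.1 of \cite{CGZ}, which we reprove for completeness.

\begin{lemma}\label{lem:score}
$\K(\wh r,r)\le\frac8n\sum_{i<j}\ind{R_{ij}=0}$.
\end{lemma}

The second lemma says that the leagues are intervals of skill, up to a bounded overlap. Write $\kappa(i)=k$ when $i\in S_k$.

\begin{lemma}\label{lem:league}
With probability $1-O(n^{-8})$, for all distinct $i,j$,
\begin{equation}\label{eq:prelim}
\begin{aligned}
|\theta_i-\theta_j|\le M-1&\ \Longrightarrow\ i,j\text{ are close}\ \Longrightarrow\ |\theta_i-\theta_j|\le M+1,\\
\theta_j-\theta_i\ge 2M+1&\ \Longrightarrow\ j\text{ dominates }i\ \Longrightarrow\ \theta_j-\theta_i\ge2M-1,
\end{aligned}
\end{equation}
and the leagues have the following properties:
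\begin{enumerate}
\item[(i)] if $\theta_i-\theta_j\ge4$, then $\kappa(i)\le\kappa(j)$;
\item[(ii)] if $\kappa(j)\ge\kappa(i)+2$, then $\theta_i-\theta_j>M$;
\item[(iii)] $1\le|S_k|\lesssim_M m$ for all $k\in[K]$.
\end{enumerate}
\end{lemma}

For a graph $G$ with adjacency relation $\sim$, the Hessian and the negative gradient of \eqref{eq:lik} at $\theta$ are
\[
H=\sum_{\{i,j\}\in G}\psi'(\theta_i-\theta_j)(e_i-e_j)(e_i-e_j)^T,\qquad \xi_i=\sum_{j\sim i}\big(\bar y^{(2)}_{ij}-\psi(\theta_i-\theta_j)\big).
\]
The third lemma says that each $G_k$ is an expander that retains almost all the information about the players it is used to compare.

\begin{lemma}\label{lem:graph}
There are constants $B=B(C_0,M)$ and $C=C(C_0)$ such that, with probability $1-O(n^{-8})$, every $G=G_k$ satisfies
\begin{equation}\label{eq:expander}
\max_i\deg(i)\le Bd,\qquad\lambda_2(H)\ge d/B,
\end{equation}
and $H_{ii}\ge(1-Ce^{-M})pI_i$ for all $i\in S_k\cup S_{k+1}$.
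\end{lemma}

The last lemma concerns a fixed graph. Of our asymptotic assumptions it uses only $d\to\infty$ and $L_2d/(\log n)^2\to\infty$.

\begin{lemma}\label{lem:mle}
Let $G$ be a deterministic graph on a subset of $[n]$ that satisfies \eqref{eq:expander} for a constant $B$, and put $u=H^\dagger\xi$.
\begin{enumerate}
\item[(a)] With probability at least $1-n^{-8}$, the minimizers of \eqref{eq:lik} are the shifts by multiples of $\one$ of a vector $\theta+u+v$ with $\|v\|_\infty\lesssim_B\log n/(L_2d)$.
\item[(b)] For $i\ne j$, let $\rho=(e_i-e_j)^TH^\dagger(e_i-e_j)$. Then, for all $t\ge0$,
\[
\p(u_j-u_i\ge t)\le\exp\Big(-\frac{(2-e^t)L_2t^2}{2\rho}\Big),\qquad \rho\le\big(1+O_B(d^{-1/2})\big)\Big(\frac1{H_{ii}}+\frac1{H_{jj}}\Big).
\]
\end{enumerate}
\end{lemma}

\subsection{Analysis of the Algorithm}

\begin{proof}[Proof of Theorem \ref{thm:main} (upper bound)]
Let $\epsilon$ be a small absolute multiple of $\delta$, and let $M$ be so large that $Ce^{-M}\le\epsilon$ in Lemma \ref{lem:graph}. Condition on values of $A$ and $\bar y^{(1)}$ for which the conclusions of Lemmas \ref{lem:league} and \ref{lem:graph} hold. The graphs $G_k$ are now fixed, and the law of $\bar y^{(2)}$ is unchanged.

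Fix $i<j$ and put $\Delta=\theta_i-\theta_j$. Step 3 makes no errors, by Lemma \ref{lem:league}(ii). So suppose that $i,j\in S_k\cup S_{k+1}$ are ordered by $\wh\theta^{(k)}$, and apply Lemma \ref{lem:mle} to $G_k$. Put $\tau=(Ld)^{-1/2}$. Since $\tau\log n\to0$, part (a) gives $2\|v\|_\infty\le\tau$ outside an event of probability $n^{-8}$. Outside this event,
\[
R_{ij}=0\quad\Longrightarrow\quad u_j-u_i\ge\Delta-\tau .
\]
If $\Delta>\epsilon$, then part (b), with $t=\epsilon/2$ and $\rho\lesssim1/d$, bounds the probability of the last inequality by $n^{-8}$. If $\Delta\le\epsilon$, then Lemma \ref{lem:graph} and \eqref{eq:I} give $\rho\le(2+O(\epsilon))/(pI_i)$, so the probability is at most
\[
\exp\Big(-(1-O(\epsilon))\tfrac14LpI_i\,\big((\Delta-\tau)\vee0\big)^2\Big).
\]
Here $((\Delta-\tau)\vee0)^2\ge(1-\epsilon)\Delta^2-\tau^2/\epsilon$ and $LpI_i\tau^2=I_i/m\lesssim1$. Removing the conditioning, we obtain for all $i<j$
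\[
\p(R_{ij}=0)\lesssim\exp\Big(-(1-\delta)\tfrac14LpI_i(\theta_i-\theta_j)^2\Big)+n^{-8}.
\]
Finally, $(\theta_i-\theta_j)^2\ge(\theta_i-\theta_{i+1})^2+(j-i-1)^2\beta^2$ and $LpI_i\beta^2\asymp s$. Since $\sum_{q\ge0}e^{-csq^2}\le1+(cs)^{-1/2}$ for every $c>0$, Lemma \ref{lem:score} yields
\[
\E\K(\wh r,r)\lesssim\frac{1+s^{-1/2}}{n}\sum_{i=1}^{n-1}e^{-(1-\delta)\Gamma_i}+n^{-7}.
\]
Together with $\K\le n$, this gives the bound in both regimes.
\end{proof}

\subsection{A Data-Driven Threshold}

It is remarked in \cite{CGZ} that $h$ may be replaced by
\[
\wh h=\frac1n\sum_{i<j}A_{ij}\ind{1.2M\le|\psi^{-1}(\bar y^{(1)}_{ij})|\le1.8M}.
\]
Our proof covers this variant, because it uses only that $6\le\beta h/p\lesssim_M1$. Condition on $\bar y^{(1)}$ in the Hoeffding event of Section \ref{sec:pf-league}. If $\theta_1-\theta_n<2M-1$, nobody is dominated and the threshold plays no role. Otherwise the indicator selects all pairs with skill gap in $[1.3M,1.7M]$ and none with gap above $2M$, hence $\asymp nM/\beta$ pairs. Chernoff's bound gives $\beta\wh h/p\asymp M$ with probability $1-O(n^{-8})$, which suffices for large $M$. The selected pairs are neither close nor related by domination, so we may condition on their $A_{ij}$ and treat $\wh h$ as fixed.

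\section{Discussion}\label{sec:disc}

The condition $L/\log n\to\infty$ is used in two ways. It lets a negligible share of the games establish \eqref{eq:prelim}. Combined with $d/\log n\to\infty$, it also makes the remainder $\log n/(Ld)$ in Lemma \ref{lem:mle} smaller than the noise level $(Ld)^{-1/2}$. As in \cite{CGZ}, the lower bound holds for every $L\ge1$, and the upper bound is not claimed for bounded $L$.

Chen, Gao and Zhang also ask whether the global MLE is optimal. Our argument does not settle this, since the Hessian of the full likelihood no longer has a spectral gap of order $d$ when $n\beta\to\infty$.

\section{Proofs}\label{sec:pf}

\subsection{Proof of Theorem \ref{thm:main} (Lower Bound)}\label{sec:pf-lower}

We compare two hypotheses through a measure halfway between them, a classical device in testing (see \cite{SGB}). Fix ranks $a<b$, and put
\[
\Delta=\theta_a-\theta_b,\qquad \nu_{ab}=\tfrac12Lp\Delta^2(e^{\Delta}I_a+1).
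\]
Given $r\in\Sn$, let $i,j$ be the players of ranks $a,b$, and let $r'$ be $r$ with these two ranks exchanged. Let $\Q$ be the law of the observed data when $i$ and $j$ both have skill $(\theta_a+\theta_b)/2$ and the other skills are unchanged.

If a pair $k<l$ has log-odds $x_{kl}$ under $\Q$, then it has log-odds $x_{kl}+t_{kl}$ under $\p_r$ and $x_{kl}-t_{kl}$ under $\p_{r'}$, where $|t_{kl}|=\frac\Delta2|\{k,l\}\cap\{i,j\}|$. Define
\[
Z=\sum_{k<l}A_{kl}t_{kl}\sum_{\ell=1}^L\big(y_{kl\ell}-\psi(x_{kl})\big),\qquad Y=L\sum_{k<l}A_{kl}t_{kl}^2\psi'(x_{kl}).
\]
Then
\[
\E_\Q Z^2=\E_\Q Y=Lp\Delta^2\Big[\frac12\sum_{c\ne a,b}\psi'\Big(\frac{\theta_a+\theta_b}2-\theta_c\Big)+\frac14\Big]\le\nu_{ab}.
\]
The likelihood ratio of $\mathrm{Bernoulli}(\psi(x+t))$ to $\mathrm{Bernoulli}(\psi(x))$ is $e^{t(y-\psi(x))-\Lambda_x(t)}$. By \eqref{eq:mgf}, both $d\p_r/d\Q$ and $d\p_{r'}/d\Q$ are therefore at least $\exp(-|Z|-e^\Delta Y/2)$. For any estimator $\wh r$, Jensen's inequality now gives
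\[
\p_r(\wh r_i>\wh r_j)+\p_{r'}(\wh r_i<\wh r_j)\ge\E_\Q\exp\big(-|Z|-e^\Delta Y/2\big)\ge\exp\big(-\sqrt{\nu_{ab}}-e^\Delta\nu_{ab}/2\big).
\]
Each term on the left is the probability of inverting the players whose true ranks are $a$ and $b$. Averaging over $r\in\Sn$ and summing over $a<b$, we get
\begin{equation}\label{eq:lower}
\sup_r\E_r\K(\wh r,r)\ge\frac1{2n}\sum_{a<b}\exp\Big(-\sqrt{\nu_{ab}}-\tfrac12e^{\theta_a-\theta_b}\nu_{ab}\Big).
\end{equation}

For $s>1$, keep the terms with $b=a+1$. Since $\beta\to0$ and $I_a\asymp m\to\infty$, we have $\nu_{ab}=(2+o(1))\Gamma_a$ uniformly in $a$. As $\sqrt\nu\le\delta\nu/4+1/\delta$, each such term is at least $e^{-1/\delta}e^{-(1+\delta)\Gamma_a}$.

For $s\le1$, keep the terms with $b-a\le s^{-1/2}$. They satisfy $\theta_a-\theta_b\le C_0(Ld)^{-1/2}$, so $\nu_{ab}\lesssim1$ and each term is $\gtrsim1$. There are $\gtrsim n(n\wedge s^{-1/2})$ of them. In both cases \eqref{eq:lower} gives the stated bound. \qed

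\subsection{Proofs of Lemma \ref{lem:score} and Lemma \ref{lem:league}}\label{sec:pf-league}

\begin{proof}[Proof of Lemma \ref{lem:score}]
Let $q_i$ be the number of pairs containing $i$ that $R$ orders wrongly. The score of $i$ is within $q_i$ of $n-i$. So if $\wh r$ inverts $i$ and $j$, then $|i-j|\le q_i+q_j\le2(q_i\vee q_j)$. Charge this inversion to the player with the larger $q$. Player $i$ is charged at most $4q_i$ times, and $\sum_iq_i=2\sum_{i<j}\ind{R_{ij}=0}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:league}]
By Hoeffding's inequality, with probability at least $1-n^{-8}$ every $\bar y_{ij}^{(1)}$ is within $\sqrt{5\log n/L_1}=o(1)$ of its mean. This implies \eqref{eq:prelim}, because $M$ is a constant. Condition on such a $\bar y^{(1)}$. A player can now be dominated only by stronger players. In particular the best member of $U_k$ is not in $U_{k+1}$, so the leagues are nonempty and $U_{n+1}=\varnothing$.

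By induction on $k$, whether $j\in U_k$ is determined by the restriction of $A$ to $[j]$. Hence the set $D_i^{(k)}\subset[i-1]$ is determined by the restriction of $A$ to $[i-1]$, and it is independent of $(A_{ij})_{j<i}$. Given this set, $\sum_{j\in D_i^{(k)}}A_{ij}$ is $\mathrm{Binomial}(|D_i^{(k)}|,p)$.

Put $\mu=\beta h/p$ and $\gamma=1/(2C_0)$. We use only $6\le\mu\lesssim_M1$. Since $p/\beta\ge d\gg\log n$, Chernoff's bound and a union bound over $i,k\in[n]$ show that, with probability at least $1-n^{-8}$, for all $k$ and all $i\in U_k$,
\begin{equation}\label{eq:threshold}
|D_i^{(k)}|\ge\frac{\mu+\gamma}\beta\quad\Longrightarrow\quad i\in U_{k+1}\quad\Longrightarrow\quad|D_i^{(k)}|>\frac{\mu-\gamma}\beta .
\end{equation}
The rest is deterministic. We claim that for every $k$,
\begin{equation}\label{eq:mono}
i\in U_k\ \text{ and }\ \theta_j\le\theta_i-4\quad\Longrightarrow\quad j\in U_k .
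\end{equation}
This is trivial for $k=1$. Assume it for $k$, and let $i\in U_{k+1}$ and $\theta_j\le\theta_i-4$, so that $j\in U_k$. The set $D_i^{(k)}$ has more than $(\mu-\gamma)/\beta$ members, all of skill at least $\theta_i+2M-1$. Its best member thus has skill at least $\theta_i+2M+3$. By the induction hypothesis, $U_k$ contains all players with skill in
\[
[\theta_i+2M-3,\ \theta_i+2M-1).
\]
There are at least $4\gamma/\beta-1\ge2\gamma/\beta$ such players, and none is in $D_i^{(k)}$. By \eqref{eq:prelim}, they all dominate $j$, and so do the members of $D_i^{(k)}$. Hence $|D_j^{(k)}|\ge(\mu+\gamma)/\beta$ and $j\in U_{k+1}$. This proves \eqref{eq:mono}, and (i) follows.

For (ii), let $k=\kappa(i)$. Then $i\notin U_{k+1}$ and $j\in U_{k+2}$, so some $l\in U_{k+1}$ dominates $j$. By \eqref{eq:mono}, $\theta_i>\theta_l-4\ge\theta_j+2M-5>\theta_j+M$.

For (iii), let $i,j\in U_k\setminus U_{k+1}$. By \eqref{eq:mono} and \eqref{eq:prelim}, every player with skill in $[\theta_j+2M+1,\theta_i-4]$ belongs to $D_j^{(k)}$. By \eqref{eq:threshold}, this set has fewer than $(\mu+\gamma)/\beta$ members. Thus $\theta_i-\theta_j\lesssim_M1$, and so $|U_k\setminus U_{k+1}|\lesssim_Mm$ for every $k$. The last league consists of at most two such sets and $U_{k_0+1}$, and $|U_{k_0+1}|\lesssim_M m$ by the definition of $k_0$.
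\end{proof}

\subsection{Proof of Lemma \ref{lem:graph}}

Condition on $\bar y^{(1)}$ and on the $A_{ij}$ of all pairs that are not close. This determines the leagues, since a pair related by domination is never close. Assume that the conclusions of Lemma \ref{lem:league} hold. The $A_{ij}$ of the close pairs remain independent $\mathrm{Bernoulli}(p)$ variables, and $\E$ below refers to them.

Fix $k$, and write $W=W_k$ and $N=|W|$. By (ii), $W$ contains every player whose skill is within $M$ of that of a member of $S_k\cup S_{k+1}$. With (iii), this gives $N\asymp_Mm$. With \eqref{eq:prelim} and \eqref{eq:I}, it gives
\begin{equation}\label{eq:diag}
\E H_{ii}\ge(1-O(e^{-M}))\,pI_i\qquad\text{for } i\in S_k\cup S_{k+1}.
\end{equation}

Suppose that two members $i<j$ of $W$ are not close. Then $\theta_i-\theta_j>9$, and by (i) the $\gtrsim m$ players with skill in $[\theta_j+4,\theta_i-4]$ all belong to $W$. We can therefore cut $W$, in order of skill, into $O_M(1)$ blocks of sizes $\asymp_MN$ such that any two players in the same or in adjacent blocks are close.

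Take $x\in\mathbb R^W$ with $x\perp\one$, and let $\mathcal E(x)$ be the sum of $(x_i-x_j)^2$ over close pairs in $W$. Let $X_a$ be the value of $x$ at a uniformly random member of block $a$, chosen independently for different $a$. The mean square of $X_a-X_{a+1}$ is $\lesssim_M\mathcal E(x)/N^2$. By the triangle inequality, the same holds for $X_a-X_b$ for any two blocks. Summing over pairs of blocks and adding the pairs inside blocks,
\[
N\|x\|^2=\sum_{i<j}(x_i-x_j)^2\lesssim_M\mathcal E(x).
\]
Every close pair has weight $\psi'(\theta_i-\theta_j)\ge\psi'(M+1)$, so $\lambda_2(\E H)\gtrsim_MpN\asymp_M d$.

The matrix Bernstein inequality \cite[Theorem 1.4]{Tropp} states that independent, centered, symmetric $N\times N$ matrices $Z_a$ with $\|Z_a\|\le1$ and $\|\sum_a\E Z_a^2\|\le V$ satisfy
\[
\p\Big(\Big\|\sum_aZ_a\Big\|\ge t\Big)\le2N\exp\Big(-\frac{t^2}{2V+2t/3}\Big).
\]
It applies to $H-\E H$, with one summand for each close pair and $V=pN$, because the Laplacian of the complete graph on $W$ has norm $N$. So with probability at least $1-n^{-9}$ we have $\|H-\E H\|\lesssim_M\sqrt{d\log n}=o(d)$. The bound on $\lambda_2$ and \eqref{eq:diag} then pass from $\E H$ to $H$. Moreover, $\deg(i)\le H_{ii}/\psi'(M+1)\lesssim_Md$, since $\E H_{ii}\le pN$. A union bound over $k$ completes the proof. \qed

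\subsection{Proof of Lemma \ref{lem:mle}}

\paragraph{Part (a).} The gradient of \eqref{eq:lik} at $\theta+x$ is $Hx+F(x)-\xi$. Here $\xi$ and the Taylor remainder $F(x)$ are orthogonal to $\one$, and $|\psi''|\le1/4$ gives $|F_k(x)|\le\frac14\sum_{l\sim k}(x_k^2+x_l^2)$. The gradient thus vanishes at $\theta+u+v$ whenever $v$ is a fixed point of the continuous map
\[
\Phi(v)=-H^\dagger F(u+v).
\]
Since $G$ is connected, \eqref{eq:lik} is strictly convex modulo shifts, so it suffices to find a small fixed point. Collecting terms,
\begin{equation}\label{eq:Phi}
|\Phi_i(v)|\le B^2\sum_ka_{ik}(u_k^2+v_k^2),\qquad\text{where }\ a_{ik}=\frac1{2B^2}\sum_{l\sim k}\big(|H^\dagger_{ik}|+|H^\dagger_{il}|\big).
\end{equation}

We first show that
\begin{equation}\label{eq:a}
a_{ik}\le1,\qquad\sum_ka_{ik}\le1+\log n .
\end{equation}
The first bound follows from $\|H^\dagger\|\le B/d$ and the degree bound. The second is the logarithmic $\ell_1$ bound for the inverse Laplacian of an expander (compare \cite{KM}). To prove it, let $N$ be the number of vertices and write
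\[
H^\dagger=\int_0^\infty\big(e^{-tH}-\one\one^T/N\big)\,\mathrm dt.
\]
Each row of the integrand has $\ell_1$ norm at most $2$, because $e^{-tH}$ is a stochastic matrix, and at most $\sqrt n\,e^{-td/B}$, by the spectral gap. Splitting the integral at $t=B\log n/(2d)$ gives $\sum_k|H^\dagger_{ik}|\le B(1+\log n)/d$. As $\sum_ka_{ik}=B^{-2}\sum_k\deg(k)|H^\dagger_{ik}|$, this proves \eqref{eq:a}.

Next we bound the quadratic form in $u$. For any vector $g$,
\begin{equation}\label{eq:edge}
g^T\xi=\sum_{\{k,l\}\in G}(g_k-g_l)\big(\bar y^{(2)}_{kl}-\psi(\theta_k-\theta_l)\big),
\end{equation}
so \eqref{eq:mgf} gives $\log\E e^{g^T\xi}\le\sum_{\{k,l\}\in G}(g_k-g_l)^2/(8L_2)\le Bd\|g\|^2/(4L_2)$. Taking $g=H^\dagger z$, we find
\[
\E e^{z^Tu}\le e^{\sigma^2\|z\|^2/2}\quad\text{for all }z,\qquad\text{where }\sigma^2=\frac{B^3}{L_2d}.
\]
As in \cite{HKZ}, we linearize the squares with independent standard Gaussian variables $\zeta_k$:
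\begin{align*}
\E\exp\Big(\sum_k\frac{a_{ik}u_k^2}{4\sigma^2}\Big)
&=\E\exp\Big(\sum_k\sqrt{\frac{a_{ik}}2}\,\frac{\zeta_ku_k}\sigma\Big)
\le\E\exp\Big(\sum_k\frac{a_{ik}\zeta_k^2}4\Big)\\
&=\prod_k\Big(1-\frac{a_{ik}}2\Big)^{-1/2}\le\exp\Big(\frac12\sum_ka_{ik}\Big)\le n,
\end{align*}
where the last line uses \eqref{eq:a}. By Markov's inequality, with probability at least $1-n^{-8}$ we have $\sum_ka_{ik}u_k^2\le40\sigma^2\log n$ for every $i$. On this event, \eqref{eq:Phi} and \eqref{eq:a} show that
\[
\|v\|_\infty\le\sigma\quad\Longrightarrow\quad\|\Phi(v)\|_\infty\le42B^2\sigma^2\log n .
\]
Since $\sigma\log n\to0$, the map $\Phi$ sends the cube $\{\|v\|_\infty\le\sigma\}$ into itself. By Brouwer's theorem it has a fixed point there, and this point satisfies $\|v\|_\infty\le42B^2\sigma^2\log n$. (Brouwer's theorem is used in the same way for covariance estimation in \cite{RWRY}.)

\paragraph{Part (b).} Put $b=e_i-e_j$ and $g=H^\dagger b$. Then $u_j-u_i=-g^T\xi$ and $g^THg=g_i-g_j=\rho$. Since $Hg=b$, the value of $g$ at any vertex other than $i,j$ is a weighted average of its values at the neighbors. As $G$ is connected, $g$ attains its extremes at $i$ and $j$, so $|g_k-g_l|\le\rho$ for all $k,l$. By \eqref{eq:edge} and the first bound in \eqref{eq:mgf},
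\[
\log\E\exp\Big(\frac{L_2t}\rho(u_j-u_i)\Big)\le\frac{L_2t^2e^t}{2\rho^2}\,g^THg=\frac{L_2t^2e^t}{2\rho}.
\]
Markov's inequality gives the tail bound.

The estimate of $\rho$ is the familiar fact that effective resistance in an expander is determined by the two weighted degrees \cite{LRH}. To prove it, note that \eqref{eq:expander} implies $H_{kk}\asymp_Bd$ for all $k$. Put $z=e_i/H_{ii}-e_j/H_{jj}$ and $f=b-Hz$. The vector $e_k-He_k/H_{kk}$ has at most $Bd$ nonzero entries, each of size $O_B(1/d)$. Hence $\|f\|^2\lesssim_B1/d$ and $f^TH^\dagger f\lesssim_Bd^{-2}$. The triangle inequality for the seminorm $x\mapsto(x^TH^\dagger x)^{1/2}$ gives
\[
\sqrt\rho\le\sqrt{z^THz}+\sqrt{f^TH^\dagger f}=\sqrt{\frac1{H_{ii}}+\frac1{H_{jj}}+O_B(d^{-2})}+O_B(d^{-1}),
\]
which is the claim. \qed

\end{document}
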